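\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=30truemm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\ord}{\mathrm{ord}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\title{Galois invariant representations without unitary periods}
\author{Claude}
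\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 22E50; Secondary 11F70}
\keywords{Unitary periods; Derivatives; Multisegments}

\begin{document}

\begin{abstract}
Let $E/F$ be a quadratic extension of $p$-adic fields. We disprove, for every $n\geq 10$, the conjecture of Feigon--Lapid--Offen that all Galois invariant irreducible representations of $\GL_n(E)$ are distinguished by the quasi-split unitary group. The method is to follow unitary periods through highest derivatives. We also determine the multiplicities for a new family of non-generic representations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $E/F$ be a quadratic extension of $p$-adic fields, and let $X_n$ be the space of invertible Hermitian matrices of size $n$. Each $x\in X_n$ defines a unitary group $\UU(x)\subset \GL_n(E)$. A representation $\pi$ of $\GL_n(E)$ is \emph{distinguished} by $\UU(x)$ if $\Hom_{\UU(x)}(\pi,\C)\neq0$. Since the work of Jacquet \cite{J1}, distinction has been expected to characterize the image of base change from $\GL_n(F)$, that is, the Galois invariant representations. For cuspidal automorphic representations and quasi-split unitary groups, this is a theorem of Jacquet (see \cite{J2}).
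\vskip 10pt

In 2012, Feigon--Lapid--Offen \cite{FLO} developed the local theory. They proved that an irreducible representation distinguished by $\UU(x)$ is Galois invariant and satisfies a condition on the Witt index of $x$, which is empty when $\UU(x)$ is quasi-split. They conjectured the converse \cite[Conjecture 6.12]{FLO}, and in particular the following.

\begin{conj}\label{conj}
Every Galois invariant irreducible representation of $\GL_n(E)$ is distinguished by the quasi-split unitary group.
\end{conj}

The conjecture is proved in \cite{FLO} for generic representations and, with the help of a theorem of Lapid--M{\'i}nguez \cite{LM1}, for ladder representations and hence for unitarizable ones. Beuzart-Plessis \cite{BP} completed the computation of the multiplicities of generic representations. Zou \cite{Zou} gave a local treatment of supercuspidal representations in odd residue characteristic.
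\vskip 10pt

We show that the conjecture is false. For integers $a\leq b$, identify the segment $[a,b]$ with the twisted Steinberg representation having exponents $a,\dots,b$. For a multisegment $\mm$, let $L(\mm)$ be the associated Langlands quotient. It is always Galois invariant.

\begin{thm}\label{main}
For every $E/F$ and every $n\geq10$, the representation
\[
L([0,1],[1,4],[2,2],[3,3],[4,n-5])
\]
of $\GL_n(E)$ is not distinguished by any unitary group.
\end{thm}

This is a case of a general obstruction. Following \cite{LM3}, call $\mm$ \emph{regular} if its segments have distinct beginnings and distinct ends. Zelevinsky's relation ``precedes'' generates a partial order on the segments of $\mm$. Let $\Gamma(\mm)$ be its Hasse diagram, regarded as an unoriented graph.

\begin{thm}\label{regular}
Let $\mm$ be a regular multisegment of degree $n\geq1$, and let $x\in X_n$.
\begin{enumerate}
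\item If $\Gamma(\mm)$ has a cycle of odd length, then $\Hom_{\UU(x)}(L(\mm),\C)=0$.
\item If $\Gamma(\mm)$ is bipartite with $k$ connected components, then
\[
\dim\Hom_{\UU(x)}(L(\mm),\C)\leq 2^{k-1}.
\]
Equality holds if any two linked segments of $\mm$ are joined by an edge.
\end{enumerate}
\end{thm}

In Theorem \ref{main} the graph is a pentagon. Such examples are not rare: in a natural family indexed by the permutations of $r$ letters, the proportion of distinguished representations tends to zero at least exponentially (Corollary \ref{almost}).
\vskip 10pt

Our method is adapted from the computation of the Zelevinsky--Aubert duality by Atobe--M{\'i}nguez \cite{AM}. They carry their problem along highest derivatives, and when supercuspidal derivatives no longer suffice, they differentiate with respect to a segment of length two. We use this idea in three steps.

\begin{description}
\item[Step 1]
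The periods of a standard module with distinct ends have a basis $\{J_c\}$ indexed by the \emph{colourings} $c\colon\mm\to\Z/2\Z$. For regular $\mm$, this basis does not depend on the order of the factors, up to scalars.

\item[Step 2]
Given two linked segments, we take highest derivatives until their beginnings are adjacent, say $a$ and $a+1$. The Langlands quotient then has no derivative at $a$. This forces a derivative with respect to the character $Z[a,a+1]$ of $\GL_2(E)$, whose periods have two different colours. Varying the order of the factors, we find that $c$ must be a proper colouring of $\Gamma(\mm)$.

\item[Step 3]
Colourings are compatible with highest derivatives for any number of segments. This gives obstructions which the graph does not detect.
\end{description}

The last step is the following statement.

\begin{thm}\label{derivative}
Let $\mm$ be a multisegment with distinct ends. The periods of $L(\mm)$ have a basis $\{J_c \mid c\in\Col(\mm)\}$ for a set $\Col(\mm)$ of colourings. Let $c\in\Col(\mm)$, and let $a$ be an integer smaller than all the ends.
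\begin{enumerate}
\item If $L(\mm')$ is the highest derivative of $L(\mm)$ at $a$, then $c\in\Col(\mm')$. Here segments with the same end are identified.
\item If $L(\mm)$ has no derivative at $a$, then for $i\in\Z/2\Z$,
\[
\#\{[a,b]\in\mm \text{ of colour } i\}\leq\#\{[a+1,b]\in\mm \text{ of colour } i+1\}.
\]
\end{enumerate}
\end{thm}

It yields a counterexample to Conjecture \ref{conj} whose graph is a tree (Paragraph \ref{tree}). We do not classify all distinguished representations, and we do not know whether the conjecture holds for all $n\leq9$.
\vskip 10pt

Sections \ref{sec:open} and \ref{sec:col} owe much to \cite{FLO}. Open periods, their functional equations and their behaviour on ladders are studied there for general supercuspidal supports, by global methods. Our two colours play the role of the two preimages of a discrete series under base change. Since the argument depends on a sign, we give local proofs in the cases that we need.
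\vskip 10pt

Section \ref{sec:not} collects facts on general linear groups. Section \ref{sec:open} treats open periods, and Section \ref{sec:col} introduces colours. Theorems \ref{regular} and \ref{derivative} are proved in Sections \ref{sec:reg} and \ref{sec:der}. Section \ref{sec:ex} contains the examples, including Theorem \ref{main}.

\section{Notation and preliminaries}\label{sec:not}
\subsection{Notation}
We write $|\cdot|$ for the normalized absolute value of $F$, $N$ for the norm of $E/F$, and $\eta$ for the quadratic character of $F^\times$ with kernel $N(E^\times)$. Let $\OO_E$, $\varpi$ and $q_E$ be the ring of integers, a uniformizer and the residue cardinality of $E$. Put $G_n=\GL_n(E)$ and $\nu=|N\circ\det|$. The group $K=\GL_n(\OO_E)$ has volume one.

Apart from spaces of functions, our representations are smooth, complex and of finite length, and their supercuspidal supports consist of unramified characters. Normalized induction $\times$ and the normalized Jacquet functors $\Jac_{(k,n-k)}$ refer to block upper triangular subgroups.

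\subsection{Segments}\label{segments}
We recall some results of \cite{Z}. Let $a,b\in\R$ with $b-a\in\Z_{\geq0}$. The segment $[a,b]$, with \emph{beginning} $a$ and \emph{end} $b$, also denotes the unique irreducible quotient of $\nu^a\times\nu^{a+1}\times\dots\times\nu^b$. Empty segments $[a,a-1]$ are omitted from products. We have
\[
\Jac_{(k,b-a+1-k)}([a,b])=[b-k+1,b]\boxtimes[a,b-k].
\]
The character $Z[a,a+1]=\nu^{a+1/2}$ of $G_2$ is the kernel of $\nu^a\times\nu^{a+1}\to[a,a+1]$. More generally, the kernel of $\nu^a\times\dots\times\nu^b\to[a,b]$ is
\begin{equation}\label{kernel}
\sum_{j}\nu^a\times\dots\times Z[j,j+1]\times\dots\times\nu^b.
\end{equation}
In particular, there are \emph{splitting maps} $[a,j]\times[j+1,b]\twoheadrightarrow[a,b]$.

We say that $\Delta'=[a',b']$ \emph{precedes} $\Delta=[a,b]$, and write $\Delta'\prec\Delta$, if $a-a'\in\Z$ and $a'<a\leq b'+1\leq b$. Two segments are \emph{linked} if one precedes the other. If they are not linked, then $\Delta\times\Delta'\cong\Delta'\times\Delta$ is irreducible. If $\Delta'\prec\Delta$, there is a non-split exact sequence
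\begin{equation}\label{linked-seq}
0\to S(\Delta,\Delta')\to\Delta\times\Delta'\to L(\Delta,\Delta')\to0,
\qquad S(\Delta,\Delta')\cong[a',b]\times[a,b'].
\end{equation}
Both outer terms are irreducible, and only the first is generic. A product has a generic constituent if and only if every factor has one.

An enumeration $(\Delta_1,\dots,\Delta_r)$ of a multisegment $\mm$ is \emph{standard} if $\Delta_i\not\prec\Delta_j$ for $i<j$. The \emph{standard module} $\Delta_1\times\dots\times\Delta_r$ then has a unique irreducible quotient $L(\mm)$. It occurs with multiplicity one, and it is the unique irreducible subrepresentation of $\Delta_r\times\dots\times\Delta_1$. So every nonzero map from the first product to the second has image $L(\mm)$.

\subsection{Derivatives}\label{derivatives}
For a representation $\pi$ of $G_n$ and $a\in\R$, let $D_a(\pi)\boxtimes\nu^a$ be the sum, with multiplicities, of the constituents of $\Jac_{(n-1,1)}(\pi)$ whose second factor is $\nu^a$. We call $\pi$ \emph{$\nu^a$-reduced} if $D_a(\pi)=0$.

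We use the following result of Jantzen \cite{Jan} and M{\'i}nguez \cite{Min}; see \cite[Theorem 5.11]{LM2}. Run through the segments of $\mm$ with beginning $a+1$, from the shortest to the longest. Let each of them \emph{protect} the longest not yet protected segment with beginning $a$ that precedes it, if there is one. Suppose that $k$ segments $[a,b]$ remain unprotected, and form $\mm'$ by replacing each of them with $[a+1,b]$. Then $L(\mm')$ is $\nu^a$-reduced, and
\begin{equation}\label{highest}
\underbrace{\nu^a\times\dots\times\nu^a}_{k}\times L(\mm')\twoheadrightarrow L(\mm).
\end{equation}
One calls $L(\mm')$ the \emph{highest derivative of $L(\mm)$ at $a$}.

The second part of the next lemma is the mechanism behind the derivatives of length two in \cite[\S3.4]{AM}.

\begin{lem}\label{der}
Let $\pi$ be irreducible.
\begin{enumerate}
\item If $D_a(\pi)$ is irreducible, then every nonzero map $\nu^a\times\sigma\to\pi$ factors through $\nu^a\times D_a(\pi)$ by way of a surjection $\sigma\to D_a(\pi)$.
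\item If $\pi$ is $\nu^a$-reduced, then every map $\nu^{a+1}\times\nu^a\times\sigma\to\pi$ factors through $Z[a,a+1]\times\sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
Second adjointness gives an isomorphism, functorial in $\sigma$,
\[
\Hom(\nu^a\times\sigma,\pi)\cong\Hom(\sigma\boxtimes\nu^a,\Jac_{(n-1,1)}(\pi)).
\]
In (1), a nonzero map on the right has image $D_a(\pi)\boxtimes\nu^a$. In (2), the kernel of the map onto $Z[a,a+1]\times\sigma$ is $[a,a+1]\times\sigma$. This is a quotient of $\nu^a\times\nu^{a+1}\times\sigma$, which has no nonzero map to $\pi$.
\end{proof}

\subsection{Intertwining operators}\label{operators}
The standard intertwining operator
\[
M(t)\colon\sigma\nu^t\times\sigma'\to\sigma'\times\sigma\nu^t
\]
is meromorphic in $t$, functorial in $\sigma$ and $\sigma'$, and multiplicative with respect to products \cite[\S IV]{W}. For $\sigma=\sigma'=\nu^a$ on $G_1$, it is regular and nonzero at every real $t\neq0$. In this case the composite with the opposite operator is a scalar. On the real line, this scalar has simple zeros at $\pm1$, a double pole at $0$, and no other zero or pole.

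For two segments $\sigma=\Delta$ and $\sigma'=\Delta'$, let $R(t)=t^mM(t)$ be the multiple which is regular and nonzero at $0$. If the segments are not linked, $R(0)$ is an isomorphism. The linked case is also well known.

\begin{lem}\label{simple}
If $\Delta'\prec\Delta$, then $tR(t)^{-1}$ is regular at $0$, and its value there has image in $S(\Delta,\Delta')$.
\end{lem}
\begin{proof}
As in \cite{KKKO}, write $d(\sigma,\sigma')\leq k$ if $M(t)$ and the opposite operator have scalar multiples which are regular at $0$ and have composite $t^k$. Such bounds add up in products and pass to quotients. We have $d\leq0$ for unlinked segments and $d\leq1$ for linked characters. In the notation of \eqref{linked-seq}, exactly one exponent of $\Delta$ is adjacent to an exponent of $[a',a-1]$, and $\Delta$ is not linked to $[a,b']$. Since $\Delta'$ is a quotient of $[a',a-1]\times[a,b']$, we get $d(\Delta,\Delta')\leq1$. This proves the first assertion. The second follows from $R(t)\circ tR(t)^{-1}=t$ and $\ker R(0)=S(\Delta,\Delta')$.
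\end{proof}

\section{The theory of open periods}\label{sec:open}
\subsection{Definitions}
The group $G_n$ acts on $X_n$ by $x\cdot g={}^t\bar gxg$. There are two orbits, separated by $\eta(\det x)$. A \emph{period} of $\pi$ is an element of
\[
\EE(\pi)=\Hom_{G_n}(\pi,C^\infty(X_n))\cong\bigoplus_{x\in X_n/G_n}\Hom_{\UU(x)}(\pi,\C).
\]
This space is finite-dimensional \cite{D}. The two summands are the eigenspaces of the involution $\epsilon$ given by multiplication by $\eta\circ\det$. We regard the periods of a quotient of $\pi$ as periods of $\pi$.

Let $\pi_i$ be a representation of $G_{n_i}$ for $1\leq i\leq r$, and let $P=MV$ be the parabolic subgroup of type $(n_1,\dots,n_r)$. Put $X_M=X_{n_1}\times\dots\times X_{n_r}$. The set $X^\circ=X_M\cdot V$ is open in $X_n$, and there is a projection $\pr\colon X^\circ\to X_M$, $y\cdot v\mapsto y$. Set
\[
G^\circ_x=\{g\in G_n\mid x\cdot g^{-1}\in X^\circ\},\qquad
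\kappa(y)=\prod_{i<j}\eta(\det y_j)^{n_i}\,|\det y_i|^{-n_j/2}\,|\det y_j|^{n_i/2}.
\]
For $\alpha\in\EE(\pi_1)\otimes\dots\otimes\EE(\pi_r)$ and $f\in\pi_1\times\dots\times\pi_r$, consider
\begin{equation}\label{J}
J(\alpha)(f)(x)=\int_{P\backslash G^\circ_x}\alpha(f(g))(y)\,\kappa(y)\,dg,
\qquad y=\pr(x\cdot g^{-1}).
\end{equation}
Since $\kappa(y\cdot m)=\delta_P(m)^{-1/2}\kappa(y)$, the integrand transforms under $P$ by the modulus character $\delta_P$. We normalize the integral as an integral over $K\cap G_x^\circ$. It converges when $f$ is supported in $G^\circ_x$.

\begin{lem}\label{res}
For every $\ell\in\EE(\pi_1\times\dots\times\pi_r)$ there is a unique $\res(\ell)\in\bigotimes_i\EE(\pi_i)$ such that $\ell(f)(x)=J(\res(\ell))(f)(x)$ whenever $f$ is supported in $G^\circ_x$. The map $\res$ commutes with pull-back along morphisms $\pi_i'\to\pi_i$. It is transitive: if the $\pi_i$ are themselves products, then $\res$ for the finer product can be computed in two stages.
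\end{lem}
\begin{proof}
The $(P,\UU(x))$-double cosets in $G^\circ_x$ are open, and they correspond to the $M$-orbits in $X_M\cap x\cdot G_n$. For $y\in X_M$, the group $P\cap\UU(y)=\prod_i\UU(y_i)$ is unimodular and $\delta_P$ is trivial on it. By Frobenius reciprocity, integration identifies its invariant forms on $\pi_1\boxtimes\dots\boxtimes\pi_r$ with the $\UU(y)$-invariant forms on sections supported in $P\UU(y)$. Summing over $y\in X_M/M$ gives existence and uniqueness. Compatibility with pull-back follows from uniqueness. Transitivity follows from Fubini's theorem, because $\pr$ is transitive and $\kappa$ is multiplicative in stages.
\end{proof}

For $s\in\C^r$, multiplication by $\prod_i|\det y_i|^{s_i}$ turns $\alpha$ into an element of $\bigotimes_i\EE(\pi_i\nu^{s_i})$. Write $J(\alpha,s)$ for the resulting integral on $\pi_1\nu^{s_1}\times\dots\times\pi_r\nu^{s_r}$, realized on a fixed space by restriction to $K$. We use the theorem of Blanc--Delorme \cite{BD}, as completed by Lagier \cite{La}. It says that $J(\alpha,s)$ converges when all $\mathrm{Re}(s_i-s_{i+1})$ are large, and that it extends to a meromorphic family of periods with a denominator independent of $f$ and $x$.

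\subsection{Separated sequences}
\begin{defi}
A pair $(\pi_1,\pi_2)$ is \emph{separated} if there are no $k\geq1$ and constituents $\tau\boxtimes\sigma$ of $\Jac_{(k,n_1-k)}(\pi_1)$ and $\sigma'\boxtimes\tau'$ of $\Jac_{(n_2-k,k)}(\pi_2)$ such that $\tau$ and $\tau'$ have the same supercuspidal support. A sequence $(\pi_1,\dots,\pi_r)$ is \emph{separated} if every pair $(\pi_i,\pi_{i+1}\times\dots\times\pi_r)$ is.
\end{defi}

This condition is preserved by sufficiently small unramified twists of the factors. It holds if the factors have pairwise disjoint supports. It also holds for a sequence of segments $[a_i,b_i]$ provided that
\begin{equation}\label{sep}
\text{there are no $i<j$ with $a_j-a_i\in\Z$ and $a_i\leq a_j\leq b_i\leq b_j$.}
\end{equation}
Indeed, $\tau$ is then a final piece of $[a_i,b_i]$, and the support of $\tau'$ is a union of initial pieces of later segments. If the supports were equal, the piece containing $b_i$ would contradict \eqref{sep}.

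The next proposition is an instance of the geometric lemma for symmetric spaces \cite{FLO,O}.

\begin{prop}\label{open}
If $(\pi_1,\dots,\pi_r)$ is separated, then $J(\alpha,s)$ is holomorphic near $s=0$, and $\res$ is an isomorphism with inverse $\alpha\mapsto J(\alpha)=J(\alpha,0)$.
\end{prop}
\begin{proof}
We first show that $\res$ is injective. By transitivity we may take $r=2$. The finitely many $\UU(x)$-orbits on $P\backslash G_n$ are the orbits of subspaces $W\subset E^n$ of dimension $n_1$, and $G_x^\circ$ corresponds to the non-degenerate subspaces. It suffices to show that no other orbit carries an invariant form.

Suppose that the radical $W_0$ of $W$ has dimension $k\geq1$. The stabilizer of $W$ is
\[
Q=\bigl(\GL(W_0)\times\UU(W/W_0)\times\UU(W^\perp/W_0)\bigr)\ltimes V_0.
\]
Its unipotent radical $V_0$ maps onto that of the parabolic subgroup of $M$ of type $(k,n_1-k;n_2-k,k)$. An element $g\in\GL(W_0)$ maps to $(g,1,1,{}^t\bar g^{-1})$. The modulus characters cancel: $\delta_Q(g)=\nu(g)^{n-k}$, while $\delta_P^{1/2}$ contributes $\nu(g)^{n/2}$ and the normalization of the Jacquet functors contributes $\nu(g)^{n/2-k}$. So an invariant form on this orbit gives constituents $\tau,\tau'$ as in the definition such that $g\mapsto\tau'({}^t\bar g^{-1})$ is the contragredient of $\tau$. Then $\tau$ and $\tau'$ have the same support, which is excluded.

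Suppose now that $J(\alpha,s)$ has a polar divisor meeting a small neighbourhood of $0$. At a general point of this divisor, the leading coefficient is a nonzero period. It is killed by $\res$, since \eqref{J} is entire in $s$ when $f$ is supported in $G_x^\circ$. This contradicts injectivity at that point. Thus $J(\alpha,s)$ is holomorphic near $0$, and $\res(J(\alpha,0))=\alpha$.
\end{proof}

\subsection{The case of $\GL_2$}
The space $\EE(\nu^a)$ has a basis $e_0,e_1$, where $e_c$ sends $1$ to the function $y\mapsto|y|^a\eta(y)^c$ on $X_1=F^\times$. For real $a_1\neq a_2$, the periods $J_{c_1,c_2}=J(e_{c_1}\otimes e_{c_2})$ with $c_1,c_2\in\Z/2\Z$ form a basis of $\EE(\nu^{a_1}\times\nu^{a_2})$.

\begin{prop}\label{rank1}
\begin{enumerate}
\item The subspace $\EE(Z[a,a+1])$ of $\EE(\nu^{a+1}\times\nu^a)$ is spanned by $J_{0,1}$ and $J_{1,0}$.
\item The subspace $\EE([a,a+1])$ of $\EE(\nu^a\times\nu^{a+1})$ is spanned by $J_{0,0}$ and $J_{1,1}$.
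\item If $a_1-a_2\neq0,\pm1$, then an isomorphism $\nu^{a_1}\times\nu^{a_2}\to\nu^{a_2}\times\nu^{a_1}$ pulls $J_{c_2,c_1}$ back to a multiple of $J_{c_1,c_2}$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $s=a_1-a_2$, which we allow to be complex, and
\[
\mu=|\cdot|^{s-1}\eta^{c_1+c_2+1},\quad \chi=|\cdot|^{a_2+1/2}\eta^{c_2+1},\quad
\mu'=\mu^{-1}|\cdot|^{-2},\quad \chi'=\chi\mu\eta|\cdot|.
\]
Exchanging $(a_1,c_1)$ and $(a_2,c_2)$ replaces $(\mu,\chi)$ with $(\mu',\chi')$. For $x\in X_2$, write $D=\det x$ and $x[v]={}^t\bar vxv$. For $\phi\in C_c^\infty(E^2)$, the integral
\[
\zeta(\phi,\mu,x)=\int_{E^2}\phi(v)\mu(x[v])\,dv
\]
converges for $\mathrm{Re}(s)>0$. If $v_1$ is the first basis vector, \eqref{J} reads
\begin{equation}\label{J2}
J_{c_1,c_2}(f)(x)=\chi(D)\int_Kf(k)\mu(x[k^{-1}v_1])\,dk=\chi(D)\zeta(\phi_f,\mu,x).
\end{equation}
Here $\phi_f$ is supported on the primitive vectors of $\OO_E^2$, and $\phi_f(k^{-1}v_1)$ is a constant multiple of $f(k)$. Averaging $\phi$ over $\OO_E^\times$ does not change $\zeta$, and
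\begin{equation}\label{scale}
\zeta(\phi(\varpi^{-1}\,\cdot),\mu,x)=q_E^{-1-s}\zeta(\phi,\mu,x).
\end{equation}
Hence $\zeta$ is meromorphic in $s$. For real $s\neq0,-1$, the image of $J_{c_1,c_2}$ consists of the functions $\chi(D)\zeta(\phi,\mu,x)$ with $\phi$ arbitrary.

We need the functional equation of $\zeta$ (cf.\ \cite{RS}), with its dependence on $x$. Fix a non-trivial character $\psi$ of $F$. Let $\hat\phi$ be the Fourier transform with respect to $\psi(\mathrm{Tr}_{E/F}\det(v,w))$ and the self-dual measure, and put $W_\phi(t)=\int\phi(v)\psi(tx[v])\,dv$. Then
\begin{equation}\label{weil}
W_{\hat\phi}(t)=\eta(-D)\,|D|^{-1}|t|^{-2}\,W_\phi(-1/(tD)).
\end{equation}
To see this, diagonalize $x$ by an element of $\SL_2(E)$. Then apply Weil's formula \cite[\S1]{JL} to each coordinate: the Fourier transform of $\psi(bN(u))$ on $E$ is $\lambda\eta(b)|b|^{-1}\psi(-N(u)/b)$, where $\lambda^2=\eta(-1)$.

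By \eqref{weil}, the integral $\int_{F^\times}W_\phi(t)\mu^{-1}(t)\,d^\times t$ converges for $|\mathrm{Re}(s)|<1$. For $0<\mathrm{Re}(s)<1$, dominated convergence shows that it equals $\GG(\mu)\zeta(\phi,\mu,x)$, where
\[
\GG(\mu)=\lim_{T\to\infty}\int_{|t|\leq T}\psi(t)\mu^{-1}(t)\,d^\times t
\]
is Tate's gamma function. Its continuation has a simple pole at $\mu=1$, a simple zero at $\mu=|\cdot|^{-1}$, and no other zero or pole. Integrating \eqref{weil} against $\mu^{-1}$, we obtain
\begin{equation}\label{FE}
\GG(\mu)\,\chi(D)\,\zeta(\hat\phi,\mu,x)=(\eta\mu)(-1)\,\GG(\mu')\,\chi'(D)\,\zeta(\phi,\mu',x).
\end{equation}

For real $s\neq0,\pm1$, this shows that the two periods in (3) have the same image. The representations are irreducible, so (3) follows from Schur's lemma.

If $s=1$ and $c_1\neq c_2$, then $\mu=1$, and \eqref{J2} has a one-dimensional image. Since $\dim\EE(Z[a,a+1])\leq2$, this proves (1).

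For (2), the subrepresentation $Z[a,a+1]$ is spanned by the section $f_0$ with $f_0|_K=1$. Up to a constant, $\phi_{f_0}$ is the Fourier transform of $\mathbf 1_\Lambda-q_E^{-2}\mathbf 1_{\varpi^{-1}\Lambda}$, where $\Lambda$ is the lattice dual to $\OO_E^2$. By \eqref{scale} and \eqref{FE}, $J_{c_1,c_2}(f_0)(x)$ is a nonzero constant times
\[
(1-q_E^{-1-s})\,\frac{\GG(\mu')}{\GG(\mu)}\,\chi'(D)\,\zeta(\mathbf 1_\Lambda,\mu',x).
\]
At $s=-1$ we have $\mu'=\eta^{c_1+c_2+1}$. So this expression vanishes if $c_1=c_2$. Otherwise it is a nonzero multiple of $|D|^{a+1/2}\eta(D)^{c_1+1}$, and these two functions are linearly independent. This proves (2).
\end{proof}

\section{Colours}\label{sec:col}
\subsection{One segment}
The periods of $\nu^a\times\dots\times\nu^b$ have the basis $J(e_{c_a}\otimes\dots\otimes e_{c_b})$. Consider a linear combination of them. By Lemma \ref{res} and Propositions \ref{open} and \ref{rank1} (2), it kills the $j$-th summand of \eqref{kernel} if and only if $c_j=c_{j+1}$ in each of its terms. Hence $\EE([a,b])$ has dimension two, with basis
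\[
e_c=J(e_c\otimes\dots\otimes e_c),\qquad c\in\Z/2\Z.
\]
This basis is compatible with unramified twists.

\begin{defi}
Let $\ell$ be a period of a product of segments $\Delta_1\times\dots\times\Delta_r$, and write
\[
\res(\ell)=\sum_{c\in(\Z/2\Z)^r}\lambda_c\,e_{c_1}\otimes\dots\otimes e_{c_r}.
\]
The colouring $c$ \emph{occurs} in $\ell$ if $\lambda_c\neq0$. If the sequence is separated, we put $J_c=J(e_{c_1}\otimes\dots\otimes e_{c_r})$.
\end{defi}

In the separated case the $J_c$ form a basis, and $\epsilon J_c=J_{c+1}$, where $c+1$ is the opposite colouring.

We will often modify a separated block $\Delta_i\times\dots\times\Delta_j$ of consecutive factors in an arbitrary product. If the block is treated as a single factor, transitivity shows that $\res(\ell)$ becomes
\begin{equation}\label{block}
\sum_c\lambda_c\,e_{c_1}\otimes\dots\otimes J_{c_i,\dots,c_j}\otimes\dots\otimes e_{c_r}.
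\end{equation}
By Lemma \ref{res}, pull-back along a morphism to the block acts only on the corresponding tensor factor. For example, pull-back along a splitting map replaces the colour $c_i$ with $(c_i,c_i)$. Likewise, if $\ell$ factors through a quotient of the block, then this tensor factor of \eqref{block} lies in the space of periods of the quotient.

\subsection{The unlinked case}
Call two segments \emph{independent} if they are not linked, their beginnings differ, and their ends differ. Both orders then satisfy \eqref{sep}.

\begin{prop}\label{swap}
If $\Delta$ and $\Delta'$ are independent, then an isomorphism $\Delta\times\Delta'\to\Delta'\times\Delta$ pulls $J_{c',c}$ back to a multiple of $J_{c,c'}$.
\end{prop}
\begin{proof}
Suppose first that the exponents of $\Delta$ and $\Delta'$ are not congruent modulo $\Z$. Pull $J_{c,c'}$ back to the principal series, where it becomes $J_{c,\dots,c,c',\dots,c'}$. Move the characters of $\Delta'$ one at a time past those of $\Delta$, together with their colours. By Proposition \ref{rank1} (3) and \eqref{block}, this does not change the image of the period in $C^\infty(X_n)$. So $J_{c,c'}$ and $J_{c',c}$ have the same image, and Schur's lemma applies.

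Otherwise, replace $\Delta$ with $\Delta\nu^t$. The families $J_{c',c}\circ R(t)$ and $J_{c,c'}$ are holomorphic and nonzero at $t=0$ by Proposition \ref{open}. They are proportional for small real $t\neq0$, and hence at $t=0$.
\end{proof}

\subsection{The linked case}
\begin{prop}\label{linked}
If $\Delta'\prec\Delta$, then the subspace $\EE(L(\Delta,\Delta'))$ of $\EE(\Delta\times\Delta')$ is spanned by $J_{0,1}$ and $J_{1,0}$.
\end{prop}
\begin{proof}
Write $\Delta=[a,b]$, $\Delta'=[a',b']$ and $\pi=L(\Delta,\Delta')$. Suppose that $(c,c')$ occurs in $\ell\in\EE(\pi)$. We prove that $c\neq c'$ by induction on $a-a'$. Put $\Delta''=[a'+1,b']$. By \eqref{linked-seq}, in the Grothendieck group,
\[
D_{a'}(\pi)=\Delta\times\Delta''-[a'+1,b]\times[a,b']=
\begin{cases}
L(\Delta,\Delta'')&\text{if }a>a'+1,\\
0&\text{if }a=a'+1.
\end{cases}
\]

Suppose that $a>a'+1$. Split off $\nu^{a'}$ from $\Delta'$ and move it past $\Delta$, from which it is independent. We get a surjection $\nu^{a'}\times\Delta\times\Delta''\to\pi$. By Proposition \ref{swap}, the colouring $(c',c,c')$ occurs in the pull-back of $\ell$. By Lemma \ref{der} (1), this pull-back factors through $\nu^{a'}\times L(\Delta,\Delta'')$. The induction hypothesis and \eqref{block} give $c\neq c'$.

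Suppose that $a=a'+1$. Split off the first character of each segment, and move $\nu^{a'}$ past $[a+1,b]$. We get a surjection
\[
\nu^{a}\times\nu^{a'}\times[a+1,b]\times\Delta''\to\pi,
\]
and a colouring which starts with $(c,c')$ occurs in the pull-back of $\ell$. Since $\pi$ is $\nu^{a'}$-reduced, this pull-back factors through $Z[a',a]\times[a+1,b]\times\Delta''$ by Lemma \ref{der} (2). Now Proposition \ref{rank1} (1) and \eqref{block} give $c\neq c'$.

It remains to show that $J_{c,c'}$ kills $S=S(\Delta,\Delta')$ when $c\neq c'$. If $b'=a-1$, then $S$ is a segment. Hence $\dim\EE(\pi)\geq4-2$, which suffices. If $b'\geq a$, put $\Delta^-=[a',a-1]$ and $\Delta^+=[a,b']$, and consider the splitting map
\[
p\colon\Delta\times\Delta^-\times\Delta^+\to\Delta\times\Delta'.
\]
The subrepresentation $S'=S(\Delta,\Delta^-)\times\Delta^+$ is isomorphic to $S$, and the quotient by $S'$ has no generic constituent. Therefore $p(S')=S$. For the two factors $\Delta\times\Delta^-$ and $\Delta^+$, the tensor $\res(J_{c,c'}\circ p)$ is a multiple of $J_{c,c'}\otimes e_{c'}$. By the case just treated, $\res$ kills the restriction of $J_{c,c'}\circ p$ to $S'$. The pair $([a',b],\Delta^+)$ satisfies \eqref{sep}, so this restriction is zero.
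\end{proof}

\section{Periods of irreducible representations: The regular case}\label{sec:reg}
From now on, multisegments have integer exponents. In this section $\mm$ is regular. Every standard enumeration of $\mm$ then satisfies \eqref{sep}.

The standard enumerations are the decreasing linear extensions of the order generated by $\prec$. Any two are related by exchanges of adjacent incomparable segments, and such segments are independent. By Proposition \ref{swap}, each colouring $c\colon\mm\to\Z/2\Z$ therefore defines a line $\C J_c$ of periods of the standard module, independently of the enumeration.

\subsection{The upper bound}
\begin{prop}\label{upper}
If $c$ occurs in a period of $L(\mm)$, then the two vertices of every edge of $\Gamma(\mm)$ have different colours.
\end{prop}
\begin{proof}
Let $\Delta'\prec\Delta$ be an edge. Then $\Delta$ is minimal among the segments greater than $\Delta'$. So we may choose a standard enumeration which lists first the other segments greater than $\Delta'$, then $\Delta$, then $\Delta'$, and then the rest. The standard module has a unique maximal proper subrepresentation. Hence its map to $L(\mm)$ factors through $\cdots\times L(\Delta,\Delta')\times\cdots$. Apply Proposition \ref{linked} and \eqref{block}.
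\end{proof}

\subsection{The lower bound}
\begin{prop}\label{lower}
If $c$ gives different colours to any two linked segments of $\mm$, then $J_c$ is a period of $L(\mm)$.
\end{prop}
\begin{proof}
Fix a standard enumeration, and let $s$ range over a small polydisc around $0\in\C^r$. The family $J_c(s)$ is holomorphic by Proposition \ref{open}. Let $R_{ij}$ be the operator of Paragraph \ref{operators} for $(\Delta_i,\Delta_j)$. Composing the $R_{ij}(s_i-s_j)$ for $i<j$ along a reduced word, we get a holomorphic family
\[
T(s)\colon\Delta_1\nu^{s_1}\times\dots\times\Delta_r\nu^{s_r}\to\Delta_r\nu^{s_r}\times\dots\times\Delta_1\nu^{s_1}.
\]
Put $\Phi(s)=J_c(s)\circ T(s)^{-1}$. By Lemma \ref{simple}, its only possible poles are simple ones along the hyperplanes $s_i=s_j$ with $\Delta_j\prec\Delta_i$.

We claim that the residue along such a hyperplane is zero. By the identity theorem, it is enough to check this at the real points at which no other two coordinates agree. Near such a point we have $T=A\circ R_{ij}\circ B$, where $A$ and $B$ are invertible. At the point itself, $B$ is a composite of exchanges of independent segments. So $J_c\circ B^{-1}$ has the single colouring $c$, permuted along with the segments.

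Consider the restriction of this period to
\[
\cdots\times S(\Delta_i,\Delta_j)\nu^{s_i}\times\cdots.
\]
It is killed by $\res$, by Proposition \ref{linked} and \eqref{block}. It is therefore zero, since the factors have pairwise disjoint supports. By Lemma \ref{simple}, the residue of $R_{ij}^{-1}$ takes its values in this subrepresentation. The claim follows.

Thus $\Phi$ is holomorphic at $0$, and $J_c=\Phi(0)\circ T(0)$. In particular $T(0)\neq0$, so its image is $L(\mm)$, and $J_c$ factors through $L(\mm)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regular}]
By Proposition \ref{upper}, $\EE(L(\mm))$ lies in the span of the $J_c$ with $c$ a proper colouring of $\Gamma(\mm)$. If there is an odd cycle, there is no such $c$. If the graph is bipartite with $k$ components, there are $2^k$ of them. The involution $\epsilon$ permutes these $J_c$ freely, so each of its eigenspaces on their span has dimension $2^{k-1}$. If all linked pairs are edges, the span equals $\EE(L(\mm))$ by Proposition \ref{lower}.
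\end{proof}

\section{Periods and highest derivatives}\label{sec:der}
In this section we prove Theorem \ref{derivative}. To follow colours through a general derivative, we first recover them from a functional equation.

\subsection{The factor of a period}
Let $M_\pi(t)\colon\nu^t\times\pi\to\pi\times\nu^t$ be the standard intertwining operator, and take $e_0\in\EE(\nu^t)$.

\begin{defi}
A period $\ell\in\EE(\pi)$ has the nonzero meromorphic function $\gamma$ as its \emph{factor} if
\[
J(\ell\otimes e_0)\circ M_\pi(t)=\gamma(t)\,J(e_0\otimes\ell).
\]
\end{defi}

The zero period has every factor. By functoriality, a period of a quotient of $\pi$ has factor $\gamma$ if and only if its pull-back to $\pi$ does.

\begin{lem}\label{gamma}
The period $e_c\in\EE(\nu^a)$ has a factor of the form $\gamma_c(t-a)$. On the real line, $\gamma_c$ has a simple pole at $0$, a simple zero at $(-1)^c$, and no other zero or pole.
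\end{lem}
\begin{proof}
Let $M(s)$ be the operator on $\nu^{a_1}\times\nu^{a_2}$, where $s=a_1-a_2$. Proposition \ref{rank1} (3) gives an identity of meromorphic families
\[
J_{c_2,c_1}\circ M(s)=\gamma_{c_1+c_2}(s)J_{c_1,c_2}.
\]
The scalar depends only on $s$ and $c_1+c_2$, as one sees by twisting and by applying $\epsilon$. It is regular at real $s\neq0$, and $\gamma_c(s)\gamma_c(-s)=M(-s)M(s)$. The image of $M(1)$ is a character, so $\gamma_0(1)=0$ by Proposition \ref{rank1} (2). The image of $M(-1)$ is a segment, so $\gamma_1(-1)=0$ by Proposition \ref{rank1} (1). The lemma now follows from the zeros and poles listed in Paragraph \ref{operators}.
\end{proof}

\begin{lem}\label{mult}
Let $(\pi_1,\pi_2)$ be separated and let $\ell\in\EE(\pi_1\times\pi_2)$. Suppose that $\res(\ell)=\sum_j\alpha_j\otimes\beta_j$, where the $\beta_j$ are linearly independent and have factors $\gamma^{(j)}$. Then $\ell$ has factor $\gamma$ if and only if each $\alpha_j$ has factor $\gamma/\gamma^{(j)}$.
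\end{lem}
\begin{proof}
Take $t$ in general position. We have $M_{\pi_1\times\pi_2}=(1\times M_{\pi_2})\circ(M_{\pi_1}\times1)$. Apply $\res$ for the separated pair $(\nu^t\times\pi_1,\pi_2)$. By Lemma \ref{res}, it sends $J(\ell\otimes e_0)\circ M_{\pi_1\times\pi_2}$ and $J(e_0\otimes\ell)$ to
\[
\sum_j\gamma^{(j)}\,\bigl(J(\alpha_j\otimes e_0)\circ M_{\pi_1}\bigr)\otimes\beta_j
\quad\text{and}\quad
\sum_jJ(e_0\otimes\alpha_j)\otimes\beta_j,
\]
respectively. Since $\res$ is injective, it remains to compare the coefficients of the $\beta_j$.
\end{proof}

\subsection{Proof of Theorem \ref{derivative}}
Enumerate $\mm$ by decreasing ends. This enumeration is standard and satisfies \eqref{sep}. For a colouring $c$, let $n_i(j)$ be the number of segments of colour $i$ containing the integer $j$, and put $n(j)=n_0(j)+n_1(j)$. By Lemmas \ref{gamma} and \ref{mult}, the period $J_c$ has factor
\[
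\gamma_{\mm,c}(t)=\prod_{j}\gamma_0(t-j)^{n_0(j)}\gamma_1(t-j)^{n_1(j)}.
\]
Its order at an integer $u$ is
\begin{equation}\label{order}
\begin{split}
\ord_u\,\gamma_{\mm,c}&=n_0(u-1)+n_1(u+1)-n(u)\\
&=n(u-1)-n(u)+n_1(u+1)-n_1(u-1).
\end{split}
\end{equation}
So $\gamma_{\mm,c}$ determines $n_1$. Since the ends are distinct, the values of $n_1$ at the ends determine $c$, by descending induction. Thus different colourings have different factors.

Put $\pi=L(\mm)$, and let $\ell=\sum_c\lambda_cJ_c$ be a period of $\pi$. For general $t$, the period $J(\ell\otimes e_0)\circ M_\pi(t)$ of $\nu^t\times\pi$ is sent by $\res$ to $e_0\otimes\sum_c\lambda_c\gamma_{\mm,c}(t)J_c$. Hence $\EE(\pi)$ is stable under a diagonal operator with distinct eigenvalues. It is therefore spanned by some of the $J_c$, and this defines $\Col(\mm)$.

We prove (1). Pull $J_c$ back along \eqref{highest}, where we may assume $k\geq1$. Write $\sigma=\nu^a\times\dots\times\nu^a$ for the first factor. The pair $(\sigma,L(\mm'))$ is separated because $L(\mm')$ is $\nu^a$-reduced. So $\res$ gives a nonzero tensor
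\[
\sum_{c'\in\Col(\mm')}\alpha_{c'}\otimes J_{c'}.
\]
Choose $c'$ with $\alpha_{c'}\neq0$. By Lemma \ref{mult}, the period $\alpha_{c'}$ of $\sigma$ has factor $\gamma_{\mm,c}/\gamma_{\mm',c'}$.

Let $u\geq a+2$ be an integer. At $t=u$, the operator $M_\sigma(t)$ is regular and invertible, and both open periods in the definition of the factor are regular and nonzero. Hence $\gamma_{\mm,c}$ and $\gamma_{\mm',c'}$ have the same order at $u$. The segments of $\mm$ and $\mm'$ agree away from the exponent $a$. So \eqref{order} shows, by descending induction, that $(\mm,c)$ and $(\mm',c')$ have the same numbers $n_1(j)$ for all $j>a$. All the ends exceed $a$, and therefore $c'=c$.

We prove (2). The pair $(\nu^a,\pi)$ is separated because $\pi$ is $\nu^a$-reduced. The pair $(\pi,\nu^a)$ is separated because no segment ends at $a$. So $J(e_0\otimes J_c)$ and $J(J_c\otimes e_0)$ are regular and nonzero at $t=a$.

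The operator $M_\pi(t)$ is also regular at $t=a$. Indeed, its defining integral is entire on sections supported in the open Bruhat cell. At a pole, the leading coefficient would give a nonzero map to $\pi\boxtimes\nu^a$ from the part of $\Jac_{(n,1)}(\nu^a\times\pi)$ belonging to the other cell, where $n$ is the degree of $\mm$. This is impossible since $D_a(\pi)=0$.

It follows that $\ord_a\,\gamma_{\mm,c}\geq0$, that is,
\[
n_0(a)-n_0(a-1)\leq n_1(a+1)-n_1(a).
\]
As no segment ends at $a-1$ or $a$, this is the required inequality for $i=0$. For $i=1$, apply it to $\epsilon J_c=J_{c+1}$. \qed

\section{Some examples}\label{sec:ex}
\subsection{Cycles}
\begin{proof}[Proof of Theorem \ref{main}]
For $n\geq10$ the multisegment is regular of degree $n$. Its linked pairs are exactly the consecutive pairs in the two chains
\[
[0,1]\prec[2,2]\prec[3,3]\prec[4,n-5],\qquad [0,1]\prec[1,4]\prec[4,n-5].
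\]
Its graph is thus a pentagon, and Theorem \ref{regular} (1) applies.
\end{proof}

More generally, for $k\geq2$, consider the regular multisegment
\[
\mm_k=\{[0,1],\ [2,2],\dots,[k,k],\ [k+1,k+2],\ [1,k+1]\}
\]
of degree $2k+4$. Its graph is a cycle of length $k+2$, and all linked pairs are edges. By Theorem \ref{regular}, for every $x\in X_{2k+4}$,
\[
\dim\Hom_{\UU(x)}(L(\mm_k),\C)=
\begin{cases}
1&\text{if $k$ is even},\\
0&\text{if $k$ is odd}.
\end{cases}
\]
For $k=2$, this is the multisegment of Leclerc's imaginary representation \cite{Le}.

\subsection{Permutations}
For a permutation $w$ of $\{1,\dots,r\}$, put $\mm_w=\{[i,r+w(i)]\mid1\leq i\leq r\}$. The $r!$ representations $L(\mm_w)$ of $G_{r(r+1)}$ are Galois invariant and have the same supercuspidal support.

\begin{cor}\label{almost}
The proportion of permutations $w$ for which $L(\mm_w)$ is distinguished by some unitary group is at most $(119/120)^{\lfloor r/5\rfloor}$.
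\end{cor}
\begin{proof}
The $i$-th segment precedes the $j$-th if and only if $i<j$ and $w(i)<w(j)$. Suppose that five consecutive entries of $w$ are in the relative order $1,4,2,3,5$. The Hasse diagram of the corresponding five segments is a pentagon. As the indices are consecutive, no other segment lies between two of these five, so the pentagon is a subgraph of $\Gamma(\mm_w)$. By Theorem \ref{regular} (1), $L(\mm_w)$ is not distinguished. For a uniformly random $w$, the relative orders in $\lfloor r/5\rfloor$ disjoint blocks of five entries are independent and uniformly distributed.
\end{proof}

\subsection{A tree}\label{tree}
Take $w=21354$, so that
\[
\mm_w=\{[4,10],[5,9],[3,8],[1,7],[2,6]\}.
\]
The graph is a star with centre $[3,8]$. Suppose that $L(\mm_w)$ is distinguished. By Proposition \ref{upper}, and after applying $\epsilon$ if necessary, $\Col(\mm_w)$ contains the colouring in which the segment with end $8$ has colour $1$ and the others have colour $0$.

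Record a multisegment with ends $10,9,8,7,6$ by the list of its beginnings. Taking highest derivatives at $4,3,1,2,3$ by the rule of Paragraph \ref{derivatives}, we get
\begin{align*}
(4,5,3,1,2)&\xrightarrow{\ 4\ }(5,5,3,1,2)\xrightarrow{\ 3\ }(5,5,4,1,2)\xrightarrow{\ 1\ }(5,5,4,2,2)\\
&\xrightarrow{\ 2\ }(5,5,4,3,3)\xrightarrow{\ 3\ }(5,5,4,3,4).
\end{align*}
By Theorem \ref{derivative} (1), the same colouring gives a period of
\[
L([5,10],[5,9],[4,8],[3,7],[4,6]).
\]
This representation is $\nu^4$-reduced, since $[4,8]$ and $[4,6]$ are both protected. The segment $[4,6]$ has colour $0$, but no segment with beginning $5$ has colour $1$. This contradicts Theorem \ref{derivative} (2). Hence $L(\mm_w)$ is not distinguished by any unitary group, and the inequality in Theorem \ref{regular} (2) can be strict.

\end{document}
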